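# List H-Coloring by Removing Few Vertices: Targets with Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem DL-Hom($H$) asks whether deleting at most $k$ vertices from a graph with lists leaves a graph that has a list homomorphism to $H$. Chitnis, Egri and Marx proved it fixed-parameter tractable (FPT) for $(P_6,C_6)$-free bipartite targets. Flow-augmentation later settled all targets without loops. We complete the classification of undirected targets: DL-Hom($H$) is FPT parameterized by $k+|H|$ for all bi-arc graphs, with loops allowed and even with weights. For every other $H$ it is NP-complete already for $k=0$. The same holds for edge deletion. We also give negative answers to the questions of Chitnis, Egri and Marx on logspace digraphs and on matchings.

## 1 Introduction

A *homomorphism* from $G$ to $H$ is a map $V(G)\to V(H)$ that sends edges to edges. In the list homomorphism problem L-Hom($H$), every vertex $v$ of $G$ must take its image from a given list $L(v)\subseteq V(H)$. In this paper $H$ may have loops, and $G$ has none. Feder, Hell and Huang [6] showed that L-Hom($H$) is in P if $H$ is a *bi-arc graph* and NP-complete otherwise. The loopless bi-arc graphs are the bipartite complements of circular arc graphs.

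Chitnis, Egri and Marx [3] introduced the deletion version DL-Hom($H$), which includes Vertex Cover, Odd Cycle Transversal and Vertex Multiway Cut with a fixed number of terminals. Their main theorem states that it is FPT in $k+|H|$ for $(P_6,C_6)$-free bipartite $H$. They also reduced all loopless bi-arc targets to a problem called Chain SAT. Kim, Kratsch, Pilipczuk and Wahlström [10] proved that Chain SAT is FPT, which confirmed the conjectured dichotomy. Can Esmer et al. [1] studied both vertex and edge deletion parameterized by treewidth.

The dichotomy obtained from [3, 10] concerns loopless targets. The reduction in [3] confines each list to one side of a bipartition of $H$, which is impossible when $H$ has loops. General bi-arc graphs are the fourth open problem of [3], and to our knowledge this case has remained open.

**Our Results:** We settle this case, and we allow weights.

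**Theorem 1.1.** *Weighted DL-Hom($H$), restricted to bi-arc graphs $H$, can be solved deterministically in time $f(k,|H|)\cdot n^{O(1)}$, where $f$ is computable and the exponent is an absolute constant.*

Thus, unless P = NP, for every undirected $H$ the problem DL-Hom($H$) is FPT if and only if L-Hom($H$) is in P. Theorem 1.1 contains the main theorem of [3] and its extension in [10]. The proof also handles edge deletion.

**Theorem 1.2.** *Theorem 1.1 remains true if edges are deleted instead of vertices.*

Next we show that Theorem 1.1 does not extend in three natural directions. Parts (1) and (2) answer the second and third open problems of [3].

**Theorem 1.3.** *Parameterized by $k$, unweighted DL-Hom($H$) is*

1. *W[2]-hard for a six-vertex digraph $H$ for which L-Hom($H$) is in logspace;*
2. *W[1]-hard if $H$ is a matching given in the input;*
3. *W[1]-hard for a four-vertex digraph $H$ with a conservative majority polymorphism.*

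**Our Techniques:** A bi-arc representation gives two linear orders on each list. If they coincide, the instance is *monotone* and reduces to Chain SAT. In general, a set of colors may look like a single color from outside while carrying its own Almost 2-SAT problem inside. This inner problem matters only on the parts of $G$ that use the set, and such sets can be nested.

We show that every instance can nevertheless be replaced by a few monotone ones, working from the innermost sets outward. One ingredient shows that every near-solution of a 2-CNF formula can be chosen between two members of a short list of assignments. Another uses local search to find a partial coloring that misses few vertices of the colorable parts with small boundary.

We use flow-augmentation [10], important separators [2, 12] and iterative compression [14]. Branching on positions along flow paths follows the spirit of the algorithm for bijunctive languages in [11]. Lemma 3.8 plays a role similar to the balanced subgraph covering of Dabrowski et al. [4]. Our analysis of $H$ draws on the avoiding walks of Hell and Rafiey [9], Gallai's implication classes [8], and the decompositions of Okrasa, Piecyk and Rzążewski [13].

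## 2 Preliminaries

We study the following problem.

> **Weighted DL-Hom($H$)**
> *Input:* A graph $G$, lists $L$, positive integer vertex weights, and integers $k,w$.
> *Parameters:* $k$, $|H|$.
> *Question:* Is there a set $Z$ of at most $k$ vertices and weight at most $w$ such that $G\setminus Z$ has a list homomorphism to $H$?

The vertices of $H$ are called *colors*. Colors $a,b$ are *incomparable*, written $a\parallel b$, if neither of $N(a),N(b)$ contains the other. If $a\neq b$ lie in one list and $N(a)\subseteq N(b)$, then $b$ can always replace $a$. We therefore assume that the colors of each list are pairwise incomparable.

In a bi-arc graph, each color has a northern and a southern arc on a circle, and $ab\in E(H)$ exactly when the northern arc of $a$ misses the southern arc of $b$ [6]. Recording the endpoints on the two half-circles gives functions $\alpha,\beta,\gamma,\delta$ with
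$$ab\in E(H)\iff \alpha(a)<\gamma(b)\ \text{ and }\ \beta(a)<\delta(b).$$
They can be found by brute force in time depending only on $|H|$. Write $a<_1b$ if $\alpha(a)<\alpha(b)$, and $a<_2b$ if $\gamma(a)<\gamma(b)$. On pairwise incomparable colors these are linear orders, and $\beta$ and $\delta$ induce the respective reverse orders.

**Definition 2.1.** A relation $R$ between two linearly ordered sets is *monotone* if $(x_1,y_2),(x_2,y_1)\in R$ with $x_1\le x_2$ and $y_1\le y_2$ implies $[x_1,x_2]\times[y_1,y_2]\subseteq R$. Equivalently, for every $(x,y)\notin R$, one of the *quadrants* $\{\ge x\}\times\{\le y\}$ and $\{\le x\}\times\{\ge y\}$ misses $R$.

**Lemma 2.2.** *Adjacency between two sets of pairwise incomparable colors, ordered by $<_1$ and $<_2$ respectively, is monotone. In particular, let $a\parallel b$, $a'\parallel b'$, $aa',bb'\in E(H)$ and $ba'\notin E(H)$. Then $a<_1b\iff a'<_2b'$ and $a<_2b\iff a'<_1b'$.*

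*Proof.* For a non-edge $xy$, the inequality $\alpha(x)\ge\gamma(y)$ empties the first quadrant and $\beta(x)\ge\delta(y)$ empties the second. For the last claim, apply this to $\{a,b\}$ and $\{a',b'\}$ in both roles. ∎

A *system* $S$ on $G$ has a finite, possibly empty, domain $D(v)$ of *values* for each vertex, and a relation $R_{uv}\subseteq D(u)\times D(v)$ for each edge. Values forming a pair of $R_{uv}$ are *adjacent*. The *width* of $S$ is its largest domain size. We call $S$ *solvable on $A$* if the vertices of $A$ can be given values that satisfy all edges of $G[A]$. An instance $(G,L)$ is a system in the obvious way. A system is *monotone* if its domains are linearly ordered and all its relations are monotone.

**Definition 2.3.** A *linearization* of $S$ is a monotone system $S'$ on $G$, with maps from its domains to those of $S$ that preserve adjacency. It *keeps* $Z\subseteq V(G)$ if it is solvable on every component of $G\setminus Z$ on which $S$ is solvable. A *$k$-family* for $S$ is a set of linearizations such that every $Z$ with $|Z|\le k$ is kept by one of them.

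A family is *small* if it has at most $f(\log n)^f$ members and is computed in time $fn^{O(1)}$, where $f$ is a computable function of the parameters. If its members are systems, their width must also be at most $f$. Recall that $(\log n)^f\le f'n$ for a suitable $f'$ depending only on $f$.

We use three known results.

**Theorem 2.4 (Weighted Chain SAT [10]).** *Consider a digraph with nodes $s,t$ and a set of arc-disjoint weighted paths, called bundles, of length at most $\ell$. It is FPT in $k+\ell$ to find an $st$-cut contained in at most $k$ bundles of total weight at most $w$.*

**Theorem 2.5 (Flow-augmentation [10, Section 3]).** *Given a digraph $\Delta$, nodes $s,t$ and an integer $k$, one can compute a small family of sets of new arcs of infinite capacity with the following property. For every inclusion-minimal $st$-cut $Y$ of size at most $k$, there is a member $A$ such that $Y$ is a minimum $st$-cut of $\Delta+A$, and $s$ reaches the same nodes in $\Delta-Y$ and in $\Delta+A-Y$.*

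This is the deterministic theorem for star cuts in [10], applied to minimal cuts.

**Theorem 2.6 (Important separators [2, 12]).** *Given nonadjacent vertices $v,z$ and an integer $p$, one can list at most $4^p$ $v$–$z$ separators of size at most $p$ in time $4^pn^{O(1)}$, with the following property. For every $v$–$z$ separator $X$ of size at most $p$, the component of $v$ after deleting some listed separator contains the component of $v$ after deleting $X$.*

## 3 The Algorithm

The main work is to prove the following statement.

**Theorem 3.1.** *For a bi-arc graph $H$, every instance $(G,L)$ has a small $k$-family, with parameters $k$ and $|H|$.*

Section 3.1 derives Theorem 1.1 from it. Sections 3.2–3.4 construct $k$-families for a class of systems that we call spider systems. Sections 3.5 and 3.6 use the structure of $H$ to reduce to that class, one level at a time.

### 3.1 Solving monotone systems

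**Lemma 3.2.** *For a monotone system of width $m$, it is FPT in $k+m$ to find a set $Z$ of size at most $k$ and weight at most $w$, together with a solution on $G\setminus Z$.*

*Proof.* For a vertex $v$ with domain $\{1,\dots,d\}$, create a bundle of the same weight,
$$v_{d+1}^-\to v_{d+1}^+\to v_d^-\to v_d^+\to\dots\to v_1^-\to v_1^+,$$
and arcs $s\to v_1^-$ and $v_{d+1}^+\to t$. For each edge $uv$, taken in both directions, add the arc $u_i^+\to v_{j+1}^-$ whenever $\{\ge i\}\times\{\le j\}$ misses $R_{uv}$.

Let $\varphi$ be a solution on $G\setminus Z$. Take $s$, the nodes of index at most $\varphi(v)$ for $v\notin Z$, and all nodes $v_i^-$ for $v\in Z$. Only arcs in the bundles of $Z$ leave this set.

Conversely, take a cut within the bundles of $Z$. For $v\notin Z$, let $\varphi(v)$ be the largest $i$ such that $s$ still reaches $v_i^+$; then $1\le\varphi(v)\le d$. If $(\varphi(u),\varphi(v))\notin R_{uv}$, an empty quadrant gives an arc that contradicts the choice of $\varphi(u)$ or $\varphi(v)$. Now apply Theorem 2.4. ∎

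*Proof of Theorem 1.1.* Apply Lemma 3.2 to each member of the family from Theorem 3.1. A solution of a linearization maps to a list homomorphism. Conversely, if $Z$ is a valid deletion set, then a member that keeps $Z$ is solvable on $G\setminus Z$. ∎

### 3.2 Covering the near-solutions of a 2-CNF formula

A *staircase constraint* involves two distinct variables with finite ordered ranges. Each of them has a *bad direction*, up or down. The set of forbidden pairs is closed under moving either variable in its bad direction.

**Lemma 3.3.** *Given $q$ staircase constraints on $\lambda$ variables, one can find at most $(2^\lambda+1)^q$ pairs of feasible points such that every feasible point lies coordinatewise between the points of some pair. The running time is $(2^\lambda+1)^q$ times a polynomial.*

*Proof.* We branch by shrinking the ranges. At each step, repeatedly delete any value that some constraint forbids together with every value of the other variable. Stop if a range becomes empty. A constraint is *live* if it still forbids a pair.

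A choice of a direction for each variable *respects* a constraint if exactly one of its two variables is given its bad direction. Suppose that some choice respects all live constraints. Output the corner that is extreme in the chosen directions, and the opposite corner. In each corner, every live constraint has a variable at its good end. Hence the deletion rule makes both corners feasible.

Otherwise there is a cycle $c_1,\dots,c_m$ of live constraints that cannot all be respected. Here $c_l$ joins $x_{l-1}$ and $x_l$, and $x_m=x_0$. An odd number of these constraints have equal bad directions at their two variables.

A *threshold* is a gap between consecutive values of a range, or one of the two outer gaps. For a threshold $\theta$ of $x_{l-1}$, let $x$ be the first value on its bad side. Let $\psi_l(\theta)$ be the threshold of $x_l$ whose bad side consists of the values forbidden with $x$. If $x$ does not exist, put all values on the bad side. Then $c_l$ forbids all pairs on the bad sides of $\theta$ and $\psi_l(\theta)$, and allows all pairs on their good sides.

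The map $\psi_l$ weakly reverses order if the two bad directions are equal, and weakly preserves it otherwise. Thus $\psi=\psi_m\circ\dots\circ\psi_1$ weakly reverses order. Let $\theta$ be the largest threshold with $\psi(\theta)\ge\theta$, and let $\theta'$ be the next one, if any. Branch on whether $x_0$ is below $\theta$, above $\theta'$, or equal to the value between them.

In the last case $c_1$ ceases to be live. In the first two cases put $\theta_0=\theta$ or $\theta_0=\theta'$, respectively, and $\theta_l=\psi_l(\theta_{l-1})$. The range of $x_0$ lies on the same side of $\theta_0$ and $\theta_m$. For $0<l<m$, branch on the side of $\theta_l$ that contains $x_l$. These sides form a choice of directions, which fails to respect some $c_l$. That constraint now forbids everything or nothing.

So there are at most $2^\lambda+1$ branches, and each surviving branch has fewer live constraints. ∎

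**Lemma 3.4.** *Let $\Psi$ be a 2-CNF formula whose two-literal clauses are simultaneously satisfiable. Given $k$, one can compute a small family of pairs $(\tau^+,\tau^-)$ of assignments, each violating at most $2k$ clauses, with the following property. If $|Y_0|\le k$ and $\Psi-Y_0$ is satisfiable, then for some pair, $\Psi-Y_0$ has a satisfying assignment that agrees with $\tau^+$ and $\tau^-$ wherever these two agree.*

*Proof.* Negate variables so that the all-false assignment satisfies the two-literal clauses. Let $\Delta$ be the implication digraph on the literals, $s$ (true) and $t=\neg s$. A clause $\ell\vee\ell'$ gives the arcs $\neg\ell\to\ell'$ and $\neg\ell'\to\ell$, and a unit clause $\ell$ is read as $\ell\vee t$. Reversing a path and negating its nodes gives another path, its *mirror*.

Call a node set $U$ *consistent* if it contains $s$ and contains no node together with its negation. Let $\tau_U$ make exactly the variables in $U$ true. Every clause has the form $\neg y\vee\ell$, where $y$ is a variable or $s$. Hence, for consistent $U$, the assignment $\tau_U$ satisfies every clause none of whose arcs leaves $U$. If $s$ does not reach $t$, the set $U$ that it reaches is consistent, and we output $(\tau_U,\tau_U)$. Assume from now on that $s$ reaches $t$.

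*A consistent minimal cut.* Fix $Y_0$. The set $X_0$ reached from $s$ without using the arcs of $Y_0$ is consistent. Choose a minimal $st$-cut $Y$ among the at most $2k$ arcs leaving $X_0$. Let $X$ be the set reached from $s$ in $\Delta-Y$.

We claim that $X$ is consistent. Suppose that $y,\neg y\in X$, and take a path from $s$ to $\neg y$ in $\Delta-Y$. Its mirror leads from $y$ to $t$, so it uses an arc of $Y$ and contains some $z\in X_0$. Hence $\neg z\in X$. The mirror of an $s$–$z$ path inside $X_0$ leads from $\neg z$ to $t$. It avoids $X_0$, and therefore avoids $Y$. This gives $t\in X$, a contradiction.

*Positions on flow paths.* Apply Theorem 2.5 with parameter $2k$. For each $A$ whose maximum flow has value $\lambda\le2k$, fix flow paths $P_1,\dots,P_\lambda$. Call a node set *closed* if no residual arc leaves it. A closed consistent set meets each $P_i$ in a proper prefix, and the arcs leaving it are exactly the $\lambda$ arcs that follow these prefixes.

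Let $U_i(x)$ be the smallest closed set containing the first $x\ge1$ nodes of $P_i$. Introduce a variable $p_i$ ranging over those $x$ for which $U_i(x)$ is consistent and contains exactly $x$ nodes of $P_i$. For $i\ne j$, impose two staircase constraints:

- $U_i(p_i)$ contains at most $p_j$ nodes of $P_j$;
- $U_i(p_i)$ contains the negation of no node of $U_j(p_j)$.

For feasible $p$, the set $U(p)=\bigcup_iU_i(p_i)$ is closed and consistent, with prefix lengths $p$. For each pair $(p^+,p^-)$ from Lemma 3.3, put $U^\pm=U(p^\pm)$ and output $(\tau_{U^+},\tau_{U^-})$. Both assignments violate at most $\lambda$ clauses.

*Correctness.* For the right $A$, the set $X$ is closed. Its prefix lengths $p$ are therefore feasible, and they lie between some $p^+$ and $p^-$. Then $U(p)\subseteq U^+\cup U^-$. The closed set
$$U=U(p)\cup(U^+\cap U^-)$$
still has prefix lengths $p$, so only $Y$ leaves it. It is consistent, because any two of its nodes lie together in $U(p)$, $U^+$ or $U^-$. Thus $\tau_U$ satisfies $\Psi-Y_0$. Finally, $U^+\cap U^-\subseteq U\subseteq U^+\cup U^-$ gives the required agreement. ∎

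### 3.3 The case when a near-solution is given

A *spider* on a set $D$ with *center* $r\in D$ is a tree on $D$ consisting of paths, called *legs*, attached to $r$. The center belongs to no leg. A *tail* consists of a value in a leg and all values farther out in that leg. The *basic sets* are the tails, their complements, and $D$.

**Definition 3.5.** A *spider system* comes with a spider on $D(v)$ centered at $r$, for every $v$ and every $r\in D(v)$. For every edge $uv$, in both directions, the spiders centered at $r\in D(u)$ and $r'\in D(v)$ must satisfy the following.

- **(S1)** If $(r,r')\in R_{uv}$, then every pair outside $R_{uv}$ lies in a product of two basic sets that misses $R_{uv}$.
- **(S2)** If $(r,r')\notin R_{uv}$, then all neighbors of $r'$ in $D(u)$ lie in one leg.

In this subsection and the next, $S$ is a spider system of width $m$, and the parameters are $k$ and $m$.

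**Lemma 3.6.** *Suppose we are given a set $W$ with $|W|\le k$ and a solution $r$ on $G\setminus W$. Then we can compute a small family of linearizations of width at most $m$ such that, whenever $|Z|\le k$ and $S$ is solvable on $G\setminus Z$, so is some member.*

*Proof.* Fix a solution $\varphi$ on $G\setminus Z$. Guess $W\cap Z$ and the values of $\varphi$ on $W\setminus Z$. Give these vertices empty and singleton domains, respectively. For $v\notin W$, let $D_1(v)$ be the set of values compatible with the guessed values of its neighbors. If $D_1(v)$ is empty, then $v\in Z$, and $v$ gets the empty domain. Let $V_1$ be the set of remaining vertices.

For $v\in V_1$, restrict the spider centered at $r(v)$ to $D_1(v)\cup\{r(v)\}$, keeping the order of each leg. This preserves (S1). If $r(v)\notin D_1(v)$, then $D_1(v)$ is a single leg by (S2).

Build a formula with variables $x_{v,T}$ for the tails $T$ and $y_{v,B}$ for the basic sets $B$ of each $v\in V_1$. Its clauses are:

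1. $x_{v,T}\to x_{v,T'}$ for $T\subset T'$, and $\neg x_{v,T}\vee\neg x_{v,T'}$ for disjoint $T,T'$;
2. $x_{v,D_1(v)}$, if $r(v)\notin D_1(v)$;
3. $[B]\to y_{v,B}$, where $[B]$ is $x_{v,T}$, $\neg x_{v,T}$ or true according as $B$ is $T$, the complement of $T$, or the whole spider;
4. $\neg y_{u,B}\vee\neg y_{v,B'}$, for each edge $uv$ and each $B\times B'$ that misses $R_{uv}$.

Clauses 1 and 2 say that the true variables $x_{v,T}$ correspond to the tails containing some value of $D_1(v)$. By (S1), clauses 3 and 4 make these values satisfy the edges. The assignment induced by $r$ satisfies all two-literal clauses.

Remove the clauses of type 3 that belong to $Z$; there are at most $2mk$ of them. The rest is satisfiable: follow $\varphi$, and for $v\in Z$ choose any value of $D_1(v)$ and make all $y_{v,B}$ false.

Apply Lemma 3.4 with parameter $2mk$, and guess the right pair $(\tau^+,\tau^-)$. Let $V^*$ be the set of $O(mk)$ vertices that own a variable of a clause violated by $\tau^+$ or $\tau^-$. The pair encodes solutions $\varphi^+,\varphi^-$ on $V_1\setminus V^*$. The assignment promised by the lemma encodes a solution $\varphi'$ on $V_1\setminus Z$.

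For $v\in V_1\setminus(V^*\cup Z)$, no tail separates $\varphi'(v)$ from both $\varphi^+(v)$ and $\varphi^-(v)$. So $\varphi'(v)$ lies on the spider path from $\varphi^-(v)$ to $\varphi^+(v)$. Give every $v\in V_1\setminus V^*$ this path, which lies in $D_1(v)$, as its ordered domain. Give every $v\in V^*$ a guessed singleton from $D_1(v)$, namely $\{\varphi'(v)\}$ if $v\notin Z$. Restrict all relations accordingly. With the right guesses, this system is solvable on $G\setminus Z$.

It remains to check that it is monotone for all guesses. A basic set meets a spider path in an initial or final segment. Consider an edge within $V_1\setminus V^*$, and a non-adjacent pair in a product given by (S1). The product contains neither $(\varphi^+(u),\varphi^+(v))$ nor $(\varphi^-(u),\varphi^-(v))$. Hence it is an initial segment times a final segment, in one order or the other, and the pair has an empty quadrant.

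If one end of an edge is in $V^*$ and the other is in $V_1$, then (S1) gives an empty quadrant directly, since one domain is a singleton. All other edges have an empty or complete relation. ∎

**Corollary 3.7.** *It is FPT to find a set $Z$ with $|Z|\le k$ and a solution of $S$ on $G\setminus Z$, or to conclude that none exists.*

*Proof.* Add the vertices one at a time. The previous deletion set and the new vertex form a set $W$ of size at most $k+1$. Apply Lemma 3.6 with parameter $k+1$, and then Lemma 3.2 with budget $k$. ∎

### 3.4 The case when no near-solution is given

A $k$-family must work even when $S$ is far from solvable. We first find a partial solution that misses little of what matters. Assume $k\ge1$, and call a component *solvable* if $S$ is solvable on it.

**Lemma 3.8.** *In FPT time one can find a set $F$ and a solution on $G\setminus F$ such that, for every $Z$ with $|Z|\le k$, the solvable components of $G\setminus Z$ contain at most $6k^3$ vertices of $F$ in total.*

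*Proof.* Start with $F=V(G)$ and decrease $|F|$ as long as possible by the rules below.

Let $Q$ be the set of vertices $v$ that have a *fan*: $2k+1$ paths to distinct vertices of $F\setminus\{v\}$, pairwise sharing only $v$. Fix one fan for each $v\in Q$. In each component $K$ of $G\setminus Q$ that meets $F$, fix a tree that contains $K\cap F$ and has all its leaves in $F$. Its maximum degree is at most $2k$. Order $K\cap F$ by first visits on a depth-first tour of this tree.

A *candidate* is a set of $k+1$ ends of a fixed fan, or of $k+1$ consecutive vertices in one of these orders.

*Rule 1.* For each candidate $T$, apply Corollary 3.7 to $G\setminus(F\setminus T)$. If it returns a deletion set $X$, replace $F$ by $(F\setminus T)\cup X$.

*Rule 2.* Form a bipartite graph by joining each $u\in F$ that lies in a solvable component $K$ of $G\setminus Q$ to the vertices of $N(K)$. Using maximum matching, look for a set $T$ of such vertices whose neighborhood $X$ in this graph is smaller than $T$. If there is one, replace $F$ by $(F\setminus T)\cup X$.

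Both rules decrease $|F|$ and maintain a solution on $G\setminus F$. For Rule 2 this holds because $X$ cuts off the solvable components that contain $T$.

Suppose that neither rule applies. Fix $Z$, and let $C$ be the union of the solvable components of $G\setminus Z$. No candidate $T$ lies inside $C$, since otherwise $S$ would be solvable on $G\setminus((F\setminus T)\cup Z)$ and Rule 1 would apply. At most $k$ paths of a fan meet $Z$, so $C\cap Q=\emptyset$.

A component $K$ of $G\setminus Q$ that meets $C$ and avoids $Z$ is therefore a solvable component of $G\setminus Z$, and $N(K)\subseteq Z$. By Rule 2, such components contain at most $k$ vertices of $F$ in total.

Now let $K$ contain $z\ge1$ vertices of $Z$. Its tour traverses edges incident with $Z$ at most $4kz$ times. These steps cut the tour into at most $4kz+1$ pieces, each of which is a vertex of $Z$ or stays in one component of $G\setminus Z$. A piece inside $C$ makes at most $k$ first visits to $F$. Summing up, $|F\cap C|\le k+k(4k^2+k)\le6k^3$. ∎

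The *sum* of a sequence of linearizations concatenates their domains at each vertex and takes the union of their relations. It is again a linearization: if $(x_1,y_2)$ and $(x_2,y_1)$ are adjacent pairs with $x_1\le x_2$ and $y_1\le y_2$, they come from the same summand.

**Lemma 3.9.** *Every spider system has a small $k$-family.*

*Proof.* Take $F$ and the solution $r$ from Lemma 3.8. Put $t=6k^3$ and $t'=(k+t)4^{k+t}$. Call a connected set $A$ *light* if $|N(A)|\le k$ and $|A\cap F|\le t$.

Attach a new vertex $u^*$ to each $u\in F$, and join all new vertices to a further vertex $z$. For $v\in V(G)$, apply Theorem 2.6 to $v,z$ with $p=k+t$. Let $\Phi(v)$ consist of those $u\in F$ for which $u^*$ occurs in a listed separator. Then $|\Phi(v)|\le t'$.

If $A$ is light and $v\in A$, then $N(A)\cup\{u^*:u\in A\cap F\}$ is a $v$–$z$ separator, and the component of $v$ is $A$. Some listed separator leaves all of $A$ connected to $v$, so it contains $u^*$ for every $u\in A\cap F$. Hence $A\cap F\subseteq\Phi(v)$.

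For $u\in F$, define the *region*
$$B_u=\{v:u\in\Phi(v)\}\setminus(F\setminus\Phi(u)).$$
It contains every light set containing $u$, and at most $t'$ vertices of $F$. Moreover, each vertex lies in at most $t'$ regions.

Apply Lemma 3.6 to $G[B_u]$ with $W=B_u\cap F$ and parameter $k+t'$. Extend the resulting linearizations by empty domains outside $B_u$. Pad the families to a common size, and write $S_{u,j}$ for the $j$-th member of the family of $u$. Let $S_0$ have domain $\{r(v)\}$ for $v\notin F$ and the empty domain on $F$. For each tuple $(j_1,\dots,j_t)$, output the sum of $S_0$ and all $S_{u,j_i}$ with $u\in F$ and $i\le t$. Its width is at most $1+tt'm$, and the family is small.

Fix $Z$ with $|Z|\le k$. The components of $G\setminus Z$ that avoid $F$ are solvable in $S_0$. There are at most $t$ other solvable components. Each such component $A$ is light, so it lies in some $B_u$. Deleting $N(A)$ and $W\setminus A$ from $B_u$ leaves $A$ and a part that avoids $F$, with no edges between them. So some $S_{u,j}$ is solvable on $A$. A tuple containing these indices keeps $Z$. ∎

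### 3.5 The structure of bi-arc graphs

For each color $b$ we define an equivalence relation on the colors incomparable with $b$, written $pq|b$. We take the least family of equivalence relations that is closed under the following rule.

> **(R)** Let $pp',qq',bb'\in E(H)$, with $p,q\parallel b$, $\ p',q'\parallel b'$ and $p',q'\notin N(b)$. If $p'q'|b'$, then $pq|b$.

**Lemma 3.10.**

- **(a)** *If $pq|b$, then $p$ and $q$ are on the same side of $b$ in both $<_1$ and $<_2$.*
- **(b)** *If $p,q\parallel b$ have a common neighbor outside $N(b)$, then $pq|b$. This applies in particular if $p$ and $q$ are comparable.*
- **(c)** *Let $pp',qq',bb'\in E(H)$, with $p,q\parallel b$ and $p',q'\parallel b'$. If $p',q'\notin N(b)$ or $p,q\notin N(b')$, then $pq|b\iff p'q'|b'$.*
- **(d)** *Let $pq|b$ and $c\parallel b$, and suppose that $cp|b$ fails. Then $p,q\parallel c$, $\ pq|c$, and $cb|p\iff cb|q$.*

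*Proof.* (a) By Lemma 2.2, the relations "on the same side of $b$ in both orders" are closed under (R).

(b) Let $z$ be the common neighbor and take $b'\in N(b)\setminus N(p)$. Then $z\parallel b'$, and (R) applies with $p'=q'=z$.

(c) By symmetry assume $p,q\notin N(b')$. The forward implication is (R). For the converse, choose $p''\in N(p)\setminus N(b)$ and $q''\in N(q)\setminus N(b)$. Both are incomparable with $b'$, and (b) gives $p''p'|b'$ and $q''q'|b'$. Hence $p''q''|b'$, and (R) gives $pq|b$.

(d) Incomparability follows from (b). We use induction on the derivation of $pq|b$. The conclusion is reflexive, symmetric and transitive in $p,q$, so we may assume that $pq|b$ comes from $p'q'|b'$ by (R). By (b), $c$ is adjacent to neither $p'$ nor $q'$.

If $cb'\in E(H)$, then (R) gives $pq|c$. Also, (c) applied to the edges $cb',bb',pp'$ gives $cb|p$, and likewise $cb|q$ holds.

Otherwise choose $c'\in N(c)\setminus N(b)$. Then $c'\parallel b'$, and $c'p'|b'$ fails by (R). By induction, $p',q'\parallel c'$, $\ p'q'|c'$, and $c'b'|p'\iff c'b'|q'$. Part (c) transfers these relations to $pq|c$ and $cb|p\iff cb|q$. ∎

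For pairwise incomparable $a,b,e$, write $e\triangleright ab$ if $ab|e$ holds and both $ea|b$ and $eb|a$ fail. Informally, $a$ and $b$ look like one color when seen from $e$.

**Lemma 3.11.**

- **(a)** *If $e\triangleright ab$ and $c\parallel a,b$, then $c\triangleright ab$ or $e\triangleright ac$.*
- **(b)** *If $e\triangleright ab$ and $f\triangleright ae$, then $f\triangleright ab$ and $f\triangleright be$.*

*Proof.* (a) Suppose that $e\triangleright ac$ fails. Then one of the following three cases occurs; the first includes comparable $c$ and $e$. Below, (d) refers to Lemma 3.10(d).

*Case 1: $ce|a$.* Then $cb|a$ fails. Applying (d) to $ce|a$ and $b$ gives $ce|b$ and $ab|c$. The former shows that $ca|b$ fails.

*Case 2: $c\parallel e$, and $ca|e$ fails.* Applying (d) to $ab|e$ and $c$ gives $ab|c$. If $ca|b$ or $cb|a$ held, applying (d) to it and $e$ would give $ca|e$ or $cb|e$. Both are false.

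*Case 3: $c\parallel e$ and $ea|c$.* If $ab|c$ failed, applying (d) to $ea|c$ and $b$ would give $ea|b$. So $ab|c$ and $eb|c$ hold. Now $ca|b$ would give $eb|c\iff eb|a$ by (d), and $cb|a$ would give $ea|c\iff ea|b$. Both equivalences are false.

In each case $c\triangleright ab$.

(b) Since $ae|b$ fails, so does $b\triangleright ae$. Apply (a) to $f\triangleright ae$ and $b$, with $a,e$ taken in both orders. ∎

For $a\parallel b$, the *depth* $\operatorname{dp}(a,b)$ is the largest $t$ for which there are colors $b=e_0,e_1,\dots,e_t$ with $e_i\triangleright ae_{i-1}$ for all $i\ge1$. By Lemma 3.11(b), $e_j\triangleright ae_i$ for all $i<j$, and $e_{j+1}\triangleright be_j$ for $j\ge1$. Hence depth is less than $|H|$ and symmetric. By definition,
$$\operatorname{dp}(a,b)=\max\bigl(\{0\}\cup\{1+\operatorname{dp}(a,e):e\triangleright ab\}\bigr).$$

**Lemma 3.12.** *Let $a,b,c$ be pairwise incomparable in (a) and (b).*

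- **(a)** *$c\triangleright ab$ if and only if $\operatorname{dp}(a,b)>\operatorname{dp}(a,c)$.*
- **(b)** *$\operatorname{dp}(a,c)\ge\min\{\operatorname{dp}(a,b),\operatorname{dp}(b,c)\}$.*
- **(c)** *Let $a\parallel b$, $a'\parallel b'$ and $aa',bb'\in E(H)$. If $ab'$ or $ba'$ is a non-edge, then $\operatorname{dp}(a,b)=\operatorname{dp}(a',b')$.*

*Proof.* (a) The forward direction follows from the recurrence. Conversely, take $e\triangleright ab$ attaining the maximum. Then $e\triangleright ac$ would give $\operatorname{dp}(a,c)\ge\operatorname{dp}(a,b)$, so Lemma 3.11(a) gives $c\triangleright ab$.

(b) Otherwise $c\triangleright ab$ and $a\triangleright bc$, which disagree about $ab|c$.

(c) By symmetry it suffices to prove $\operatorname{dp}(a',b')\ge\operatorname{dp}(a,b)$, and we may assume $ba'\notin E(H)$. Use induction on $\operatorname{dp}(a,b)$. If it is positive, take $e\triangleright ab$ attaining the maximum.

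Lemma 3.10(b) shows that $ea'\notin E(H)$. Also $eb'\notin E(H)$, since otherwise Lemma 3.10(c), applied to $eb',bb',aa'$, would give $eb|a$. Choose $e'\in N(e)\setminus N(a)$. Then $be'\notin E(H)$ by Lemma 3.10(b), and so $e'\parallel a',b'$.

Lemma 3.10(c) now shows that $ab|e$, $eb|a$ and $ea|b$ are each equivalent to their primed versions. Thus $e'\triangleright a'b'$. By induction, $\operatorname{dp}(a',b')\ge1+\operatorname{dp}(a',e')\ge1+\operatorname{dp}(a,e)$. ∎

### 3.6 Induction on the depth

An instance has *level $d$* if any two colors in one list have depth at least $d$. By Lemma 3.12(b), each list then splits into *blocks*, where two colors share a block exactly when their depth exceeds $d$. If $a,b$ share a block and $e$ is in another block of the list, then $e\triangleright ab$ by Lemma 3.12(a). In particular, blocks are intervals in both orders.

Let $uv$ be an edge, and let $M\subseteq L(u)$ and $M'\subseteq L(v)$ be blocks. They are *adjacent* if some pair in $M\times M'$ is an edge of $H$, and *complete* if every pair is. They are *mixed* if they are adjacent but not complete.

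**Lemma 3.13.** *If $M,M'$ are mixed, then neither is adjacent to any other block across $uv$. Adjacency of blocks is monotone with respect to $<_1$ at $u$ and $<_2$ at $v$.*

*Proof.* Exchanging $u$ and $v$ if necessary, some $a'\in M'$ is adjacent to $a\in M$ but not to $b\in M$. Let $z\in L(v)$ have a neighbor in $M$.

First, $z$ has no neighbor $e\in L(u)\setminus M$. Suppose it has. By Lemma 3.10(b), a color adjacent to $e$ and to some color of $M$ is adjacent to all of $M$. So $zb$ is an edge and $a'e$ is not. Lemma 3.10(c), applied to $ez,bz,aa'$, gives $eb|a$, contradicting $e\triangleright ab$.

Second, $z\in M'$. Assume $z\ne a'$. If $z$ and $a'$ have different neighbors in $M$, there are edges $xa',yz$ with distinct $x,y\in M$ such that $xz$ or $ya'$ is a non-edge. Then $\operatorname{dp}(a',z)=\operatorname{dp}(x,y)>d$. Otherwise take $b'\in N(b)\setminus N(a)$. It is incomparable with $a'$ and $z$, and $\operatorname{dp}(a',b')=\operatorname{dp}(a,b)=\operatorname{dp}(z,b')$. Lemma 3.12(b) gives $\operatorname{dp}(a',z)>d$.

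So $M$ is adjacent only to $M'$. If every color of $M'$ has a neighbor in $M$, the first claim shows that $M'$ is adjacent only to $M$. Otherwise $a$ is adjacent to part of $M'$, and the same argument applies with $u$ and $v$ exchanged.

For monotonicity, let $(M_1,M_2')$ and $(M_2,M_1')$ be adjacent pairs with $M_1\le M_2$ and $M_1'\le M_2'$. If both inequalities are strict, apply Lemma 2.2 to representatives. If exactly one is strict, both pairs are complete, so we can use a single representative for the repeated block. If neither is strict, there is nothing to prove. ∎

The *inner instance* has a vertex $(v,M)$ with list $M$ for each block $M$ of each $L(v)$. It has an edge between $(u,M)$ and $(v,M')$ whenever $uv\in E(G)$ and $M,M'$ are mixed. Its level is $d+1$.

Given a linearization $K$ of the inner instance, define a system $\widehat K$ on $G$. Its domain at $v$ is the disjoint union of the domains of $K$ at the vertices $(v,M)$; we say that these values lie *over* $M$. Values over complete blocks are adjacent, values over mixed blocks are adjacent as in $K$, and no other values are adjacent. Each value has a color, and adjacent values have adjacent colors.

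**Lemma 3.14.** *The system $\widehat K$ is a spider system.*

*Proof.* Let $r$ be a value at $u$, with color $\rho$ in the block $M_0$.

*The spider.* For $i=1,2$, define an order $\prec_i$ on the values at $u$ by first ordering the blocks by $<_i$. Over $M_0$ and the blocks above it, use the order of $K$. Over the blocks below $M_0$, use its reverse.

The values over $M_0$ on the two sides of $r$ form two legs. The relation $ab|\rho$ splits $L(u)\setminus M_0$ into classes, each a union of blocks. The values over each class form a further leg. Empty legs are discarded.

By Lemma 3.10(a), each leg lies on one side of $r$ in each order $\prec_i$. We claim that both orders traverse it outward from $r$ in the same way. Within a block, this holds by construction. If $a,b$ are in one class but different blocks, then $\operatorname{dp}(a,b)=d$, so $\rho\triangleright ab$ fails. Hence, say, $\rho a|b$, and $a$ lies between $\rho$ and $b$ in both orders. This proves the claim and defines the spider.

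Now let $uv$ be an edge, and let $r'$ be a value at $v$ with color $\rho'\in M_0'$.

*Proof of (S2).* Suppose that $r,r'$ are not adjacent. If $M_0'$ is mixed with a block $M$, then the neighbors of $r'$ form an interval over $M$ that avoids $r$. They therefore lie in one leg. Otherwise $M_0'$ is not adjacent to $M_0$. The colors of the neighbors of $r'$ then have the common neighbor $\rho'\notin N(\rho)$, so they lie in one class by Lemma 3.10(b).

*Proof of (S1).* Suppose that $r,r'$ are adjacent. We first establish two facts.

(i) *The relation of $uv$ is monotone for $\prec_1$ at $u$ and $\prec_2$ at $v$.* Let $M,M'$ be mixed. By Lemma 3.13, $M$ is below $M_0$ exactly when $M'$ is below $M_0'$. So either both of their orders were reversed or neither was, and the relation over them is monotone. Now consider a box as in Definition 2.1 that spans more than one pair of blocks. By Lemma 3.13 all these pairs are adjacent, so none is mixed, and all are complete.

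(ii) *If $x,y$ lie in one leg and neither is adjacent to $r'$, then all their neighbors lie in one leg.* Suppose the leg lies over $M_0$. Then $M_0,M_0'$ are mixed. The neighbors lie over $M_0'$, and by (i) they are on the same side of $r'$ as $x,y$ are of $r$.

For any other leg, the blocks of $x,y$ are not adjacent to $M_0'$, since they would then be complete to it. Let $a,b$ be the colors of $x,y$, and let $a',b'$ be the colors of any neighbors of $x,y$. These lie outside $M_0'$, and Lemma 3.10(c) turns $ab|\rho$ into $a'b'|\rho'$. This proves (ii), which also holds with $u,v$ exchanged.

Take a non-adjacent pair $(x,y)$. By (i), after possibly reversing both orders, the quadrant $\{\ge x\}\times\{\le y\}$ contains no adjacent pair. It does not contain $(r,r')$, so by symmetry we may assume $r<x$. The tail $T$ starting at $x$ lies in $\{\ge x\}$.

If $y<r'$, the tail starting at $y$ lies in $\{\le y\}$, and its product with $T$ is as required. If $y\ge r'$, then no value of $T$ is adjacent to $r'$. By (ii), the neighbors of $T$ lie in one leg, and they are all greater than $y$. So they lie in a tail $T'$ that avoids $y$, and we take $T$ times the complement of $T'$. If $T$ has no neighbors, we take $T$ times the whole domain. ∎

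*Proof of Theorem 3.1.* We use downward induction on the level; every instance has level $0$. At level $|H|$ all lists have size at most one, so the instance is monotone.

For an instance of level $d$, compute a small $k|H|$-family for its inner instance. For each member $K$, apply Lemma 3.9 to $\widehat K$. Output all resulting systems. They are linearizations of $(G,L)$.

Let $|Z|\le k$ and $Z^\circ=\{(v,M):v\in Z\}$, and choose $K$ that keeps $Z^\circ$. Let $A$ be a component of $G\setminus Z$ with a list homomorphism $\varphi$, and put
$$A^\circ=\{(v,M):v\in A,\ \varphi(v)\in M\}.$$
By Lemma 3.13, $A^\circ$ is a union of components of the inner graph minus $Z^\circ$. The inner instance is solvable on $A^\circ$ by $\varphi$, so $K$ is solvable on $A^\circ$. This solution solves $\widehat K$ on $A$, because the blocks selected by $\varphi$ across each edge are complete or mixed. Hence a member of the family for $\widehat K$ that keeps $Z$ also keeps $Z$ for $(G,L)$.

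There are at most $|H|+1$ levels. Each makes a single recursive call, on a graph at most $|H|$ times larger, and multiplies the family size by at most $f(\log n)^f$. So the final family is small, and the exponent of $n$ does not depend on $H$. ∎

### 3.7 Deleting edges

*Proof of Theorem 1.2.* We first observe that Theorem 3.1 also allows *equality edges*, which join vertices with equal lists and require equal colors. Only Section 3.6 depends on the type of an edge.

Across an equality edge, each block is adjacent only to itself. So Lemma 3.13 holds with $<_1$ at both ends, and mixed pairs give equality edges of the inner instance. In Lemma 3.14, use $\prec_1$ at both ends. The appeal to Lemma 3.10(c) becomes trivial, since primed and unprimed colors coincide. In (S2), all neighbors of $r'$ lie over a single block. The rest is unchanged.

Now make the lists incomparable, and subdivide each edge $uv$ by a vertex $x_{uv}$ with list $L(u)$ and the weight of $uv$. Join it to $u$ by an equality edge and to $v$ by an ordinary edge. Give all original vertices weight $w+1$. Deleting $x_{uv}$ is then equivalent to deleting $uv$, and we conclude as in Theorem 1.1. ∎

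## 4 Hardness for Digraphs and Matchings

We prove the three parts of Theorem 1.3. Digraphs for which L-Hom($H$) is in logspace were characterized in [5]; our example is simple enough to check directly. The first reduction adapts the Hitting Set reduction for minimum label cuts [7].

**Lemma 4.1.** *Let $H$ have the arcs $t\to a_i$, $a_i\to p_i$ and $b\to p_i$ for $i=1,2$. Then L-Hom($H$) is in logspace, and DL-Hom($H$) is W[2]-hard.*

*Proof.* Every arc goes from one of the layers $\{t\}$, $\{a_1,a_2,b\}$, $\{p_1,p_2\}$ to the next. Each weak component of the input thus has at most three possible layerings. Fix one. Vertices of the first layer need $t$ in their lists. A vertex of the middle layer that has no in-neighbor and has $b$ in its list can take $b$ and be discarded. In the rest of the last two layers, each component needs an index $i$ that is available at all its vertices. All these tests reduce to undirected connectivity, which is in logspace [15].

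Given a Hitting Set instance, create a vertex with list $\{t\}$ for each element. For each set $\{e_1,\dots,e_m\}$, create new vertices $q_0,\dots,q_m$ and $c_1,\dots,c_m$, with arcs $e_j\to c_j$, $c_j\to q_{j-1}$ and $c_j\to q_j$. Put $L(q_0)=\{p_1\}$ and $L(q_m)=\{p_2\}$. The other $q_j$ have list $\{p_1,p_2\}$, and each $c_j$ has list $\{a_1,a_2,b\}$.

If all these vertices survive, the index is constant along the gadget, which is impossible. If $e_j$ is deleted, $c_j$ can take $b$, and the index can change there. A deleted gadget vertex can be replaced by any element of its set. So deletion sets of size $k$ exist exactly when hitting sets of size $k$ do. ∎

**Lemma 4.2.** *DL-Hom($H$) is W[1]-hard parameterized by $k$ if $H$ is a matching given in the input.*

*Proof.* We reduce from Multicolored Clique with parts $V_1,\dots,V_q$ of size $n$ and edge sets $E_{ij}$. The matching has one edge for each vertex and each edge of that instance, and we call these *labels*. Lists are sets of labels, with both ends of each label allowed. A connected bipartite graph is then colorable exactly when its lists share a label.

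Create centers $c_i$ with list $V_i$, and centers $c_{ij}=c_{ji}$ with list $E_{ij}$. For each ordered pair $i\ne j$, join $c_i$ to $c_{ij}$ by two paths, each with inner vertices $w_1,\dots,w_n$ in this order. For the first path, number $V_i$ by $1,\dots,n$; for the second, use the reverse numbering. An edge of $E_{ij}$ takes the number of its end in $V_i$. The list of $w_x$ consists of the vertices of $V_i$ numbered above $x$ and the edges of $E_{ij}$ numbered below $x$.

Let $k=2q(q-1)$ be the number of paths, and replace each center by $k+1$ twins. The graph is bipartite. A solution must cut every path, so it deletes exactly one inner vertex from each and nothing else.

Deleting $w_x$ is compatible with labels $v$ at $c_i$ and $e$ at $c_{ij}$ exactly when the number of $e$ is at most $x$ and the number of $v$ is at least $x$. The two paths together therefore say that $v$ is an end of $e$. So a solution exists exactly when there is a multicolored clique. ∎

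**Lemma 4.3.** *Let $H$ have vertex set $\{0,1\}^2$, with an arc from $(x,y)$ to $(x',y')$ exactly when $y=x'$. Then $H$ has a conservative majority polymorphism, and DL-Hom($H$) is W[1]-hard.*

*Proof.* Coordinatewise majority preserves arcs, and on $\{0,1\}^2$ it always returns one of its arguments.

It is W[1]-hard to make a Boolean formula satisfiable by deleting $k$ constraints, when the constraints have the forms $x=0$, $x=1$ and $(a=b)\wedge(c=d)$ [11]. Represent each variable by $k+1$ vertices with list $\{00,11\}$. Represent $x=i$ by a vertex with list $\{ii\}$ and arcs to all copies of $x$. Represent $(a=b)\wedge(c=d)$ by a vertex with the full list, arcs from all copies of $a,b$, and arcs to all copies of $c,d$.

Deleting constraints corresponds to deleting their vertices. Conversely, after any $k$ deletions, a surviving copy of each variable gives an assignment that satisfies all surviving constraints. ∎

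## 5 Concluding Remarks

For undirected targets, with or without loops, the deletion problem is FPT exactly when list homomorphism is in P, assuming P ≠ NP. The fourth question of [3] was phrased as a request for an FPT reduction to Chain SAT with chain length depending only on $|H|$. Theorem 1.1 yields such a reduction trivially, by solving the instance, although the chains that our algorithm builds also grow with $k$. We leave three questions open.

1. Our bound on $f$ is a tower of exponentials whose height grows with $|H|$. Is there an algorithm with running time $2^{\mathrm{poly}(k,|H|)}n^{O(1)}$?
2. For which digraphs $H$ is DL-Hom($H$) FPT? By Theorem 1.3, neither logspace solvability nor a conservative majority polymorphism is sufficient, unless the corresponding W-class equals FPT.
3. Which bi-arc targets admit a polynomial kernel?

## References

1. B. Can Esmer, J. Focke, D. Marx, P. Rzążewski. List homomorphisms by deleting edges and vertices: tight complexity bounds for bounded-treewidth graphs. ESA 2024.
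2. J. Chen, Y. Liu, S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. *Algorithmica* 55, 2009.
3. R. Chitnis, L. Egri, D. Marx. List H-coloring a graph by removing few vertices. *Algorithmica* 78:110–146, 2017. Open problems are numbered as in arXiv:1308.1068.
4. K. K. Dabrowski, P. Jonsson, S. Ordyniak, G. Osipov, M. Wahlström. Optimal FPT-approximability for modular linear equations. arXiv:2604.10369, 2026.
5. L. Egri, P. Hell, B. Larose, A. Rafiey. Space complexity of list H-colouring: a dichotomy. SODA 2014.
6. T. Feder, P. Hell, J. Huang. Bi-arc graphs and the complexity of list homomorphisms. *J. Graph Theory* 42:61–80, 2003.
7. M. R. Fellows, J. Guo, I. Kanj. The parameterized complexity of some minimum label problems. *J. Comput. Syst. Sci.* 76, 2010.
8. T. Gallai. Transitiv orientierbare Graphen. *Acta Math. Acad. Sci. Hungar.* 18, 1967.
9. P. Hell, A. Rafiey. The dichotomy of list homomorphisms for digraphs. SODA 2011.
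10. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Flow-augmentation I: Directed graphs. arXiv:2111.03450; preliminary version in STOC 2022.
11. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Flow-augmentation III: Complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. arXiv:2207.07422; preliminary version in SODA 2023.
12. D. Marx. Parameterized graph separation problems. *Theor. Comput. Sci.* 351:394–406, 2006.
13. K. Okrasa, M. Piecyk, P. Rzążewski. Full complexity classification of the list homomorphism problem for bounded-treewidth graphs. ESA 2020.
14. B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32:299–301, 2004.
15. O. Reingold. Undirected connectivity in log-space. *J. ACM* 55, 2008.
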